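\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}

\title{Stability of the Wonham filter by a hidden coin:\\ ergodic and nonergodic signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baxendale, Chigansky and Liptser showed that the Wonham filter of any irreducible Markov chain forgets its initial condition exponentially fast. We give a short proof of this theorem. A hidden coin chooses between the two initial distributions, and the Cauchy--Schwarz inequality shows that the current state of the signal becomes useless for guessing the coin. The proof needs no random matrices, projective metric or ergodic theorem, and it gives an explicit rate. The same coin yields their observation-free bounds and their theorem on nonergodic signals.
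\end{abstract}

\section{Introduction}\label{sec1}

A filter updates the conditional distribution of a hidden signal as the observations arrive. It has to be started from the distribution of the signal at time zero, which in practice is only guessed. The stability problem asks whether the effect of a wrong guess dies out.

Let $X$ be a continuous time Markov chain on $\mathbb S=\{a_1,\dots,a_n\}$, $n\ge2$, with intensities matrix $\Lambda=(\lambda_{ij})$ and initial distribution $\nu$. The observation is
\[
Y_t=\int_0^th(X_s)\,ds+\sigma W_t,
\]
where $\sigma\ne0$ and $W$ is a Wiener process independent of $X$. Functions and measures on $\mathbb S$ are regarded as column vectors, and $^*$ denotes transposition. By Wonham's theorem \cite{W}, \cite[Chap.~9]{LS}, the conditional distribution $\pi^\nu_t$ of $X_t$ given $Y_{[0,t]}$ is the solution of
\begin{equation}\label{wonham}
d\pi_t=\Lambda^*\pi_t\,dt+\sigma^{-2}\big(\diag(\pi_t)-\pi_t\pi_t^*\big)h\,(dY_t-h^*\pi_t\,dt)
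\end{equation}
started from $\nu$. Let $\pi_t^{\beta\nu}$ be the solution driven by the same $Y$ and started from another distribution $\beta$. The quantity of interest is $\|\pi^{\beta\nu}_t-\pi^\nu_t\|$, where $\|x\|=\sum_i|x(i)|$.

The Lyapunov exponent of this distance was studied by Delyon and Zeitouni \cite{DZ} and by Atar and Zeitouni \cite{AZ1,AZ2}. Baxendale, Chigansky and Liptser \cite{BCL} pointed out a gap in Kunita's paper \cite{K}, on which the general stability result of \cite{OP} rested. Their main theorem \cite[Theorem~4.1]{BCL} settles the case of finite ergodic chains: the exponent is negative whenever $\Lambda$ is irreducible. Their proof follows \cite{AZ2}. It shows that the solution matrix of the Zakai equation is positive, applies Birkhoff's contraction theorem in the Hilbert metric, and compares that metric with total variation. It then averages the random contraction coefficients by the ergodic theorem for the stationary signal, and returns to the given signal by a change of measure.

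Later work has gone in other directions. Van Handel proved stability, without a rate, for general ergodic signals with nondegenerate observations \cite{vH1}. He also characterized stability for finite chains, using \cite{BCL} as an input \cite{vH2}. Cohen and Fausti \cite{CF} obtained pathwise contraction, with a deterministic rate when all the intensities are positive. Kim and Mehta \cite{KM} and Mehta \cite{M} study variance decay by means of a dual control problem and Poincar\'e constants.

Here we prove the main theorem of \cite{BCL} by a different route. A fair coin $\xi$ decides whether $X_0$ is drawn from $\nu$ or from $\beta$. Up to a factor which stays away from zero, the difference of the two filters is the conditional covariance of $\xi$ and the current state. This covariance is controlled by
\[
\Delta_t=E(\xi\mid Y_{[0,t]},X_t)-E(\xi\mid Y_{[0,t]}).
\]
The distributions of $(X_1,Y_{[0,1]})$ for the $n$ possible starting states have a common part, of mass $\eps>0$ say, and this alone gives
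\begin{equation}\label{key}
E\Delta_{k+1}^2\le(1-\eps)E\Delta_k^2,\qquad k=0,1,\dots
\end{equation}
None of the steps listed above is needed. The argument uses the Markov property, the Cameron--Martin theorem and martingale convergence. Equation \eqref{wonham} serves only to identify the filters as conditional distributions with continuous paths.

Several ingredients have a history. Comparing the estimates of $X_0$ with and without knowledge of $X_t$ is the idea of \cite[Proposition~2.1]{BCL}. Inequality \eqref{key} is a conditional form of a known principle, that a Markov kernel satisfying Doeblin's condition contracts convex divergences; see \cite{CI,DLM}. Clark, Ocone and Coumarbatch \cite{COC} showed that the relative entropy between two filters decreases in the mean. We make no claim to the idea of combining these two facts in discrete time, which we recall from the work of Del Moral and his coauthors. McDonald and Y\"uksel \cite{MY} argue in a similar way in total variation, where the Bayes update costs a factor of up to two and so restricts the model. The contribution here is to apply the principle in mean square to the joint kernel of the next state and a whole block of observations, where the update costs nothing. The coin then gives the almost sure statement, in continuous time and for arbitrary $\nu,\beta$.

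Section~\ref{sec2} introduces the coin, and section~\ref{sec3} states the results. The main theorem is proved in section~\ref{sec41}, which relies only on section~\ref{sec2}. For completeness, the other three theorems of \cite{BCL} are derived in the rest of section~\ref{sec4} and in section~\ref{sec5}. There we use two more ideas of that paper, its smoothing equation and its statistics for recognizing the ergodic class, with shorter proofs.

\section{Preliminaries}\label{sec2}

\subsection{Notations}

Let $\xi$ take the values $0$ and $1$ with probability $1/2$ each. Draw $X_0$ from $\nu$ if $\xi=1$ and from $\beta$ if $\xi=0$. Then let $(X,Y)$ evolve as above, with $W$ independent of $(\xi,X)$. Write $P^1$ and $P^0$ for $P$ conditioned on $\xi=1$ and on $\xi=0$.

Let $p_t$ and $q_t$ be the solutions of \eqref{wonham} driven by this $Y$ and started from $\nu$ and $\beta$. Under $P^1$, the pair $(p,q)$ has the law of $(\pi^\nu,\pi^{\beta\nu})$. So all the theorems below are statements about $\|p_t-q_t\|$ under $P^1$.

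Put $\Y_t=\sigma(Y_s,\,s\le t)$ and $\F_t=\Y_t\vee\sigma(X_t)$, and define
\[
M_t=E(\xi\mid\Y_t),\qquad U_t=E(\xi\mid\F_t),\qquad \Delta_t=U_t-M_t,\qquad \pi_t(i)=P(X_t=a_i\mid\Y_t).
\]
Note that $|\Delta_t|\le1$ and $E(\Delta_t\mid\Y_t)=0$. The martingale $M_t$ converges to $M_\infty=E(\xi\mid\Y_\infty)$.

Given $X_s$, the future $(X_t,Y_t-Y_s)_{t\ge s}$ is independent of $(\xi,Y_{[0,s]})$. Hence $E(\xi\mid\F_s\vee\F_t)=U_s$ for $s\le t$. If $\varphi$ is bounded and $\F_t$-measurable, and $E(\varphi\mid\Y_t)=0$, it follows that
\begin{equation}\label{markov}
E(\xi\varphi\mid\Y_t)=E(U_s\varphi\mid\Y_t)=E(\Delta_s\varphi\mid\Y_t),\qquad s\le t.
\end{equation}
The second equality holds because $M_s$ is $\Y_t$-measurable.

\subsection{Filter stability}

The next proposition reduces stability to the decay of $\Delta$.

\begin{proposition}\label{prop}
{\rm 1.} For $s\le t$,
\begin{equation}\label{reduce}
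M_t(1-M_t)\|p_t-q_t\|\le2E\big(|\Delta_s|\,\big|\,\Y_t\big)\quad\text{a.s.}
\end{equation}

{\rm 2.} If $P^1\ll P^0$ on $\Y_\infty$, then $0<M_\infty<1$, $P^1$-a.s.
\end{proposition}

\begin{proof}
By Wonham's theorem, $p_t$ and $q_t$ are the conditional distributions of $X_t$ given $\Y_t$ under $P^1$ and $P^0$ respectively. Therefore $P(\xi=1,X_t=a_i\mid\Y_t)=M_tp_t(i)$ and $\pi_t=M_tp_t+(1-M_t)q_t$. With $\varphi_i=I(X_t=a_i)-\pi_t(i)$, this gives
\begin{equation}\label{cov}
M_t(1-M_t)\big(p_t(i)-q_t(i)\big)=M_tp_t(i)-M_t\pi_t(i)=E(\xi\varphi_i\mid\Y_t).
\end{equation}
Now \eqref{reduce} follows from \eqref{markov}, since $\sum_i|\varphi_i|\le2$.

For the second part, $P(\xi=1,M_\infty=0)=EM_\infty I(M_\infty=0)=0$, so $P^1(M_\infty=0)=0$. Symmetrically $P^0(M_\infty=1)=0$, and then $P^1(M_\infty=1)=0$ by absolute continuity.
\end{proof}

\section{Main results}\label{sec3}

Theorems \ref{t1}--\ref{t4} contain Theorems 4.1--4.4 of \cite{BCL}, in that order.

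\subsection{Ergodic case}

Suppose that $\Lambda$ is irreducible, that is, all states communicate. Let $\mu$ be its invariant distribution. The main theorem is the following.

\begin{theorem}\label{t1}
There is $\eps>0$, depending only on $\Lambda$, $h$ and $\sigma$, such that for all $\nu$ and $\beta$
\[
\sup_{t\ge0}e^{\eps t/2}\|\pi^{\beta\nu}_t-\pi^\nu_t\|<\infty\quad\text{a.s.}
\]
In particular, $\varlimsup_{t\to\infty}t^{-1}\log\|\pi^{\beta\nu}_t-\pi^\nu_t\|<-c$ a.s., with $c=\eps/3$.
\end{theorem}

The next two bounds do not involve $h$ or $\sigma$. Put
\[
\ell_r=\min_{i\ne r}\lambda_{ri},\qquad \kappa=2\min_{i\ne j}\sqrt{\lambda_{ij}\lambda_{ji}}.
\]

\begin{theorem}\label{t2}
For all $\nu$ and $\beta$,
\[
\varlimsup_{t\to\infty}\frac1t\log\|\pi^{\beta\nu}_t-\pi^\nu_t\|\le-\sum_{r=1}^n\mu_r\ell_r\quad\text{a.s.}
\]
\end{theorem}

\begin{theorem}\label{t3}
Let $\nu\ll\beta$ and $b=\max_j\frac{d\nu}{d\beta}(a_j)$.

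{\rm 1.} For all $t>0$, $E\|\pi^{\beta\nu}_t-\pi^\nu_t\|\le(1+b)e^{-\kappa t}$.

{\rm 2.} If also $\beta\ll\nu$ and $b'=\max_j\frac{d\beta}{d\nu}(a_j)$, then a.s., for all $t>0$,
\[
\|\pi^{\beta\nu}_t-\pi^\nu_t\|\le\tfrac12(1+b)(1+b')e^{-\kappa t}.
\]
\end{theorem}

Since $b,b'\ge1$ and $n\ge2$, these constants do not exceed the constants $n\sum_j\frac{d\nu}{d\beta}(a_j)$ and $n^2bb'$ of \cite{BCL}.

\subsection{Nonergodic case}

Now suppose that $\Lambda$ is block diagonal, with irreducible blocks $\Lambda_1,\dots,\Lambda_m$. The block $\Lambda_j$ acts on a class $\mathbb S_j$ of $n_j$ states. Let $\mu^j$ be its invariant distribution and $h_j$ the restriction of $h$ to $\mathbb S_j$.

\begin{theorem}\label{t4}
Assume that for every $j\ne k$, either $h_j^*\mu^j\ne h_k^*\mu^k$, or
\[
h_j^*\diag(\mu^j)\Lambda_j^lh_j\ne h_k^*\diag(\mu^k)\Lambda_k^lh_k\quad\text{for some }0\le l\le n_j+n_k-1.
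\]
Then $\lim_{t\to\infty}E\|\pi^{\beta\nu}_t-\pi^\nu_t\|=0$ whenever $\nu\ll\beta$.
\end{theorem}

The condition $\nu\ll\beta$ is a standing assumption in \cite{BCL}. It is not used in Theorems \ref{t1} and~\ref{t2}.

\section{Proofs for the ergodic case}\label{sec4}

\subsection{The proof of Theorem \ref{t1}}\label{sec41}

For an integer $k\ge0$ let
\[
Z_k=\big(X_{k+1},\,(Y_{k+s}-Y_k)_{0\le s\le1}\big).
\]
Let $\rho$ be the product of the counting measure on $\mathbb S$ and the law of $\sigma W_{[0,1]}$.

Given the path of $X$, the observation is $\sigma W$ plus a Lipschitz function vanishing at zero. By the Cameron--Martin theorem, its law on $[0,1]$ is equivalent to that of $\sigma W$. Also, all entries of $e^\Lambda$ are positive, by irreducibility. Hence, given $X_0=a$, the variable $Z_0$ has a strictly positive density $f(a,z)$ with respect to $\rho$. Set
\[
g(z)=\min_{a\in\mathbb S}f(a,z),\qquad \eps=\int g\,d\rho\in(0,1].
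\]
It also follows that the laws of $Z_0$ under $P^1$ and $P^0$ are equivalent. The conditional law of $Y$ given $Z_0$ is the same under both measures, so $P^1\sim P^0$ on $\Y_\infty$. By Proposition~\ref{prop},
\begin{equation}\label{Minf}
0<M_\infty<1\quad P^1\text{-a.s.}
\end{equation}

\begin{lemma}\label{contract}
$E\Delta_{k+1}^2\le(1-\eps)E\Delta_k^2$ for every integer $k\ge0$.
\end{lemma}

\begin{proof}
Let $w=g(Z_k)/f(X_k,Z_k)\in(0,1]$. Given $\F_k$, the density of $Z_k$ is $f(X_k,\cdot)$. So for any bounded measurable $\psi$,
\[
E\big(w\,\psi(Y_{[0,k]},Z_k)\,\big|\,\F_k\big)=\int\psi(Y_{[0,k]},z)\,g(z)\,\rho(dz),
\]
and the right-hand side does not involve $X_k$. Taking $\psi=1$ gives $E(w\mid\F_k)=\eps$. Since $\Delta_{k+1}$ is a function of $(Y_{[0,k]},Z_k)$, we also see that $E(w\Delta_{k+1}\mid\F_k)$ is $\Y_k$-measurable. It is therefore orthogonal to $\Delta_k$, that is, $Ew\Delta_k\Delta_{k+1}=0$.

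Apply \eqref{markov} with $t=k+1$ and $\varphi=\Delta_{k+1}$, once for $s=k+1$ and once for $s=k$. This shows that $E\Delta_{k+1}^2=E\Delta_k\Delta_{k+1}$. Hence, by the Cauchy--Schwarz inequality and $(1-w)^2\le1-w$,
\[
\big(E\Delta_{k+1}^2\big)^2=\big(E(1-w)\Delta_k\Delta_{k+1}\big)^2
\le E\big[(1-w)\Delta_k^2\big]\,E\Delta_{k+1}^2=(1-\eps)\,E\Delta_k^2\;E\Delta_{k+1}^2.\qedhere
\]
\end{proof}

By the lemma, $E|\Delta_k|\le(1-\eps)^{k/2}$. Since $e^\eps(1-\eps)<1$, the random variable $V=\sum_{k\ge0}e^{\eps k/2}|\Delta_k|$ is integrable. Taking $s=\lfloor t\rfloor$ in \eqref{reduce}, we get, a.s.\ for all rational $t\ge0$,
\[
e^{\eps\lfloor t\rfloor/2}\,M_t(1-M_t)\,\|p_t-q_t\|\le2E(V\mid\Y_t).
\]
Let $t\to\infty$ along the rationals. The martingale on the right has a finite limit a.s., and $M_t(1-M_t)$ has a positive limit $P^1$-a.s.\ by \eqref{Minf}. As $p$ and $q$ are continuous, $e^{\eps t/2}\|p_t-q_t\|$ is bounded on $[0,\infty)$, $P^1$-a.s. This proves Theorem~\ref{t1}.\qed

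\begin{remark}
The noise was used only to produce the positive densities $f(a,\cdot)$. In the noiseless counterexample of \cite[section~3]{BCL}, $X_0$ can be read off from $X_1$ and $Y_{[0,1]}$. The laws corresponding to different starting states are then mutually singular and have no common part.
\end{remark}

\begin{remark}
The rate is explicit. With $T=e^\Lambda$ and $H=\max h-\min h$,
\[
\eps\ge e^{-H^2/(4\sigma^2)}\sum_{j=1}^n\Big(\sum_{i=1}^n\frac1{T_{ij}}\Big)^{-1}.
\]
Indeed, adding a constant to $h$ does not change $\eps$, so we may assume $|h|\le H/2$. We have $f(a_i,(a_j,y))=T_{ij}E(L(X,y)\mid X_0=a_i,X_1=a_j)$, where $L$ is the Cameron--Martin density. For a fixed path of $X$, the integral of $1/L$ against the law of $\sigma W$ is $\exp\big(\sigma^{-2}\int_0^1h^2(X_s)\,ds\big)$. By Jensen's inequality, the integral of $1/f(a_i,(a_j,\cdot))$ is thus at most $e^{H^2/(4\sigma^2)}/T_{ij}$. Now use $1/g\le\sum_i1/f(a_i,\cdot)$ and, for each $j$, Jensen's inequality once more.
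\end{remark}

\subsection{The proof of Theorem \ref{t2}}

For the observation-free bounds we estimate $\Delta_t$ pathwise. Recall the linear form of \eqref{wonham}, the Zakai equation \cite[Chap.~3]{BC}:
\begin{equation}\label{zakai}
dx_t=\Lambda^*x_t\,dt+\sigma^{-2}\diag(h)x_t\,dY_t.
\end{equation}
A solution started from a nonzero nonnegative vector stays nonzero and nonnegative, and its normalization solves \eqref{wonham}.

Let $\eta^\nu$ and $\eta^\beta$ be the solutions started from $\nu$ and $\beta$, and put $\eta=\eta^\nu+\eta^\beta$. The same fact, applied to the chain $(\xi,X)$, shows that the conditional law of $(\xi,X_t)$ given $\Y_t$ is proportional to $(\eta^\nu_t,\eta^\beta_t)$. In particular $\pi_t=\eta_t/\|\eta_t\|$ and $M_t=\|\eta^\nu_t\|/\|\eta_t\|$, and we use these continuous versions from now on.

\begin{lemma}\label{path}
Almost surely, for all $t>0$,
\[
2M_t(1-M_t)\|p_t-q_t\|\le\min\Big\{\exp\Big(-\int_0^t\sum_r\ell_r\pi_s(r)\,ds\Big),\ e^{-\kappa t}\Big\}.
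\]
\end{lemma}

\begin{proof}
Let $\phi_t(i)=\exp\big(\lambda_{ii}t+\sigma^{-2}h(a_i)Y_t-\frac12\sigma^{-2}h^2(a_i)t\big)$. By It\^o's formula, any solution of \eqref{zakai} satisfies
\begin{equation}\label{robust}
\frac d{dt}\,\frac{x_t(i)}{\phi_t(i)}=\frac1{\phi_t(i)}\sum_{r\ne i}\lambda_{ri}x_t(r).
\end{equation}
For $x=\eta$ the right-hand side is nonnegative. So a positive entry of $\eta$ stays positive, and positivity passes instantly from $r$ to $i$ when $\lambda_{ri}>0$. By irreducibility, all entries of $\eta_t$ are positive for $t>0$.

Put $u_t(i)=\eta^\nu_t(i)/\eta_t(i)\in[0,1]$, which is the value of $U_t$ on $\{X_t=a_i\}$. By \eqref{robust} and the quotient rule, $u$ is continuously differentiable for $t>0$ and obeys the smoothing equation
\[
\dot u_t(i)=\sum_{r\ne i}\lambda_{ri}\frac{\pi_t(r)}{\pi_t(i)}\big(u_t(r)-u_t(i)\big).
\]
The oscillation $\delta_t=\max_iu_t(i)-\min_iu_t(i)$ is locally Lipschitz on $(0,\infty)$. At each $t$, its right derivative is $\dot u_t(i)-\dot u_t(j)$ for some maximizer $i$ and some minimizer $j$. Dropping $t$ from the notation,
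\[
-\dot\delta=\sum_{r\ne i}\lambda_{ri}\frac{\pi(r)}{\pi(i)}\big(u(i)-u(r)\big)+\sum_{r\ne j}\lambda_{rj}\frac{\pi(r)}{\pi(j)}\big(u(r)-u(j)\big).
\]
All the terms are nonnegative. Replace $\lambda_{ri}/\pi(i)$ and $\lambda_{rj}/\pi(j)$ by the smaller number $\ell_r$. Both sums may then be taken over all $r$, since the added terms vanish, and we get $-\dot\delta\ge\delta\sum_r\ell_r\pi(r)$. Alternatively, when $\delta>0$, keep only $r=j$ in the first sum and $r=i$ in the second:
\[
-\dot\delta\ge\delta\Big(\lambda_{ji}\frac{\pi(j)}{\pi(i)}+\lambda_{ij}\frac{\pi(i)}{\pi(j)}\Big)\ge\kappa\delta.
\]
Integrate these inequalities over $[s,t]$, use $\delta_s\le1$, and let $s\downarrow0$. This bounds $\delta_t$ by the minimum in the statement.

Finally, $M_tp_t(i)=\pi_t(i)u_t(i)$, so $M_t$ is the mean of $u_t$ under $\pi_t$. The mean absolute deviation is at most half the range, so \eqref{cov} gives
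\[
M_t(1-M_t)\|p_t-q_t\|=\sum_i\pi_t(i)\,|u_t(i)-M_t|\le\delta_t/2.\qedhere
\]
\end{proof}

In view of \eqref{Minf} and the lemma, it remains to check that $\bar\pi_t=t^{-1}\int_0^t\pi_s\,ds\to\mu$ a.s. Under $P$, the process $\pi$ is the correctly initialized filter. By \eqref{wonham}, $\pi_t-\pi_0-t\Lambda^*\bar\pi_t$ is then a continuous martingale whose quadratic variation grows at most linearly, so it is $o(t)$ a.s. Hence $\Lambda^*\bar\pi_t\to0$. Every limit point of $\bar\pi_t$ is thus an invariant distribution, and equals $\mu$.\qed

\subsection{The proof of Theorem \ref{t3}}

Since $\nu\le b\beta$, linearity and positivity of \eqref{zakai} give $\eta^\nu_t\le b\eta^\beta_t$. Hence $1/(1-M_t)\le1+b$, and Lemma~\ref{path} yields
\[
\|p_t-q_t\|\le\frac{1+b}{2M_t}\,e^{-\kappa t}.
\]
The first statement follows because the $P^1$-expectation of $1/M_t$ is $2E(\xi/M_t)=2$. The second follows because $\beta\le b'\nu$ gives $1/M_t\le1+b'$ in the same way.\qed

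\section{Proofs for the nonergodic case}\label{sec5}

Let $C$ be the index of the class containing $X_0$. The signal never leaves this class, so $C$ is a function of $X_t$ for every $t$.

\subsection{An auxiliary lemma}

\begin{lemma}\label{class}
Under the assumption of Theorem {\rm\ref{t4}}, $C$ is a.s.\ equal to a $\Y_\infty$-measurable random variable.
\end{lemma}

\begin{proof}
We use the statistics of \cite[section~6]{BCL}. On $\{C=j\}$ we have $Y_t/t\to h_j^*\mu^j$ a.s. Fix $r>0$ and let $\zeta_k=(Y_{(k+1)r}-Y_{kr})^2$. Given the past of $(X,Y)$ up to time $kr$, the mean of $\zeta_k$ is $\sigma^2r+F(X_{kr})$, where
\[
F(a)=E\Big[\Big(\int_0^rh(X_s)\,ds\Big)^2\,\Big|\,X_0=a\Big].
\]
The variables $\zeta_k-\sigma^2r-F(X_{kr})$ are martingale differences with bounded variances, so their averages tend to zero a.s. By the ergodic theorem for the finite chain $(X_{kr})_{k\ge0}$, a.s.\ on $\{C=j\}$,
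\[
\frac1N\sum_{k<N}\zeta_k-\sigma^2r\longrightarrow d_j(r):=\mu^j(F)=2\int_0^r(r-s)\,h_j^*\diag(\mu^j)e^{\Lambda_js}h_j\,ds.
\]
The derivative of $d_j$ of order $l+2$ at zero is $2h_j^*\diag(\mu^j)\Lambda_j^lh_j$. So, by assumption, any two classes differ either in $h_j^*\mu^j$ or in the value of $d_j$ at some rational $r$. These countably many limits are functions of $Y$, and together they determine $C$.
\end{proof}

\subsection{The proof of Theorem \ref{t4}}

Write
\[
\Delta_k=\big[U_k-E(\xi\mid\Y_k,C)\big]+\big[E(\xi\mid\Y_k,C)-M_k\big].
\]
On $\{C=j\}$, the first bracket is the variable $\Delta_k$ computed under $P(\,\cdot\mid C=j)$. Under that measure the signal is irreducible on $\mathbb S_j$. The proof of Lemma~\ref{contract} did not use the fairness of the coin, so it applies to each class of positive probability. Hence the first bracket tends to zero in $L^2$. The second tends in $L^2$ to $E(\xi\mid\Y_\infty,C)-M_\infty$, which is zero by Lemma~\ref{class}.

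By \eqref{reduce} with $s=\lfloor t\rfloor$, it follows that $E\big[M_t(1-M_t)\|p_t-q_t\|\big]\to0$. Since $\nu\ll\beta$, we have $P^1\ll P^0$ on $\Y_\infty$, so $0<M_\infty<1$, $P^1$-a.s., by Proposition~\ref{prop}. Therefore $\|p_t-q_t\|\to0$ in $P^1$-probability. Being bounded by $2$, it also tends to zero in $P^1$-mean.\qed

\end{document}
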